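\documentclass[10pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{array}

\newcommand{\C}{{\cal C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sd}{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defin}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\pagestyle{plain}

\title{Semimatroid activities and the greedy algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ardila's theorem that the Tutte polynomial of
a semimatroid enumerates its bases by internal and external activity.
We list a set in decreasing order and its complement in increasing
order, and run the greedy algorithm on this list. One chain of
equivalences then shows that the central sets leading to a given basis
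form its activity interval. The proof starts from the axioms and
assumes no result of matroid theory.
\end{abstract}

\section{Introduction.}

This note gives a simple proof of the \emph{basis activity expansion}
of the Tutte polynomial of a semimatroid, due to Ardila
\cite[Theorem 9.5]{Ar07}. It also proves the finer result behind that
expansion: the central sets split into Boolean intervals, one for each
basis, on which the rank function is explicit
\cite[Proposition 9.11 and Lemma 9.12]{Ar07}.

The proof rests on one observation. List the elements of a set $X$ in
decreasing order, followed by those of its complement in increasing
order. Then, \emph{of any two elements, the larger one comes first
exactly when it belongs to $X$}. The greedy algorithm returns a basis
$B$ when each element of $B$ comes before all the elements that can
replace it. So the algorithm returns $B$ precisely when $X$ agrees with
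$B$ at the larger member of every such exchange. The remaining elements
are unconstrained, and, up to a centrality condition, they are the
active elements of $B$.

Section \ref{sec:semimats} derives three facts about independent sets
from the axioms. Section \ref{sec:activity} defines the activities and
states the theorem. Section \ref{sec:greedy} proves it, and ends with a
comparison with the earlier proofs.

The expansion goes back to Tutte \cite{Tu54} for graphs. Crapo
\cite{Cr69} proved it for matroids, together with the decomposition
into intervals; see also \cite{Bj92}. Dawson \cite{Da81} extended the
decomposition to arbitrary families of sets, and Las Vergnas
\cite{La99,La13} treated quotient maps of matroids, from which the case
of semimatroids can be deduced. Several of our ingredients are
borrowed. The basis that we assign to a central set is the one Ardila
assigns to it, computed in one pass instead of two. The greedy
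algorithm for matroids is due to Rado, Gale and Edmonds
\cite{Ra57,Ga68,Ed71}, and the description of its output by single
exchanges is classical. Activities are defined through exchanges in
\cite{Ka13,BKP22}. Our contribution is to connect these by the
observation above, which makes most of the usual verifications
unnecessary.

\section{Semimatroids.}\label{sec:semimats}

We write $X \cup e$ and $X - e$ for $X \cup \{e\}$ and $X - \{e\}$, and
$X \sd Y$ for the symmetric difference of $X$ and $Y$.

\begin{defin} \cite{Ar07}
Let $S$ be a finite set, and let $\C$ be a non-empty family of subsets
of $S$, called \emph{central}, which is closed under taking subsets.
Let $r:\C \rightarrow \NN$. We call $(S,\C,r)$ a \emph{semimatroid} if
the following hold for all central $X$ and $Y$.

\noindent{\bf (R1)} $0 \leq r(X) \leq |X|$.

\noindent{\bf (R2)} $r(X) \leq r(Y)$ whenever $X \subseteq Y$.

\noindent{\bf (R3)} $r(X \cup Y) + r(X \cap Y) \leq r(X) + r(Y)$
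whenever $X \cup Y$ is central.

\noindent{\bf (CR1)} $X \cup Y$ is central whenever
$r(X \cap Y) = r(X)$.

\noindent{\bf (CR2)} Some $y \in Y - X$ makes $X \cup y$ central
whenever $r(X) < r(Y)$.
\end{defin}

Fix a semimatroid $\C=(S,\C,r)$. For any $Z \subseteq S$, let $r(Z)$ be
the largest rank of a central subset of $Z$; by (R2), this agrees with
the given rank when $Z$ is central. The \emph{rank of $\C$} is
$r_{\C} = r(S)$. A central set $A$ is \emph{independent} if
$r(A) = |A|$, and \emph{dependent} if $r(A) < |A|$. A set which is not
central is neither. A \emph{basis} is an independent set with $r_{\C}$
elements.

\begin{lemma}\label{l:basic}
Let $A$ be an independent set.
\begin{enumerate}
\item[(i)] Every subset of $A$ is independent.
\item[(ii)] If $Y \supseteq A$ is central, and $A \cup e$ is dependent
for each $e \in W$, then $Y \cup W$ is central and $r(Y \cup W) = r(Y)$.
\item[(iii)] If $A$ is a maximal independent subset of $Z \subseteq S$,
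then $r(Z) = |A|$.
\end{enumerate}
\end{lemma}

\noindent \emph{Proof.} (i) For $A' \subseteq A$, (R3) and (R1) give
$|A| = r(A) \leq r(A') + |A - A'|$. Hence $r(A') = |A'|$.

(ii) Adding the elements of $W$ one at a time, we may assume that
$W = \{e\}$ and $e \notin Y$. Then $(A \cup e) \cap Y = A$, and
$r(A \cup e) = r(A)$ by dependence and (R2). So $Y \cup e$ is central by
(CR1), and it has rank $r(Y)$ by (R2) and (R3).

(iii) Let $W$ be the set of $e \in Z - A$ such that $A \cup e$ is
central. These sets $A \cup e$ are dependent by maximality, so
$A \cup W$ is central of rank $|A|$ by (ii). If a central subset of $Z$
had larger rank, (CR2) would give $y \in Z - (A \cup W)$ with
$A \cup W \cup y$ central. Then $A \cup y$ would be central, contrary
to $y \notin W$. $\Box$

\section{Basis activity.}\label{sec:activity}

A \emph{circuit} is a minimal dependent set, and a \emph{cocircuit} is
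a minimal set $D \subseteq S$ with $r(S-D) < r_{\C}$. An
\emph{exchange} for a basis $B$ is a pair $(i,e)$ such that $i \in B$,
$e \in S - B$, and $(B - i) \cup e$ is a basis.

\begin{lemma}\label{l:exchange}
Let $B$ be a basis, $A \subseteq B$ and $e \in S - B$. Then $A \cup e$
is independent if and only if $B$ has an exchange $(i,e)$ with
$i \notin A$.
\end{lemma}

\noindent \emph{Proof.} Given such an exchange, $A \cup e$ lies in the
basis $(B-i) \cup e$, so it is independent. Conversely, extend
$A \cup e$ to a maximal independent subset of $B \cup e$. This subset
has $r_{\C}$ elements by Lemma \ref{l:basic}(iii), so it is
$(B-i) \cup e$ for some $i \in B - A$. $\Box$

\medskip

The next lemma is what allows the activities to be defined.

\begin{lemma}\label{l:fundamental}
Let $B$ be a basis.
\begin{enumerate}
\item[(i)] If $e \notin B$ and $B \cup e$ is central, then the only
circuit in $B \cup e$ is
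$C(B,e) = \{e\} \cup \{i \mid (i,e) \mbox{ is an exchange for } B\}$.
\item[(ii)] If $i \in B$, then the only cocircuit in $(S-B) \cup i$ is
$D(B,i) = \{i\} \cup \{e \mid (i,e) \mbox{ is an exchange for } B\}$.
\end{enumerate}
\end{lemma}

\noindent \emph{Proof.} (i) The subsets of $B \cup e$ are central, and
those of $B$ are independent. So, by Lemma \ref{l:exchange}, a subset
of $B \cup e$ is dependent if and only if it contains $C(B,e)$.

(ii) Let $D \subseteq (S-B) \cup i$. By Lemma \ref{l:basic}(iii), we
have $r(S-D) < r_{\C}$ if and only if $B-i$ is a maximal independent
subset of $S-D$. This says that $D$ contains every $f$ for which
$(B-i) \cup f$ is a basis; that is, $D \supseteq D(B,i)$. $\Box$

\medskip

For the rest of the paper, $S$ carries an arbitrary linear order $<$.

\begin{defin}
Let $B$ be a basis. An element $i \in B$ is \emph{internally active} if
$i = \min D(B,i)$. An element $e \in S - B$ is \emph{externally active}
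if $B \cup e$ is central and $e = \min C(B,e)$. These elements form the
sets $I(B)$ and $E(B)$, respectively.
\end{defin}

\begin{defin}
The \emph{Tutte polynomial} of $\C$ is
$$
T_{\C}(q,t) = \sum_{X \in \, \C} (q-1)^{r_{\C}-r(X)}(t-1)^{|X|-r(X)}.
$$
\end{defin}

\begin{theorem}\label{th:main} \cite[Theorem 9.5]{Ar07}
For every semimatroid $\C$ and every linear order on its ground set,
$$
T_{\C}(q,t) = \sum_{B \ \mathrm{basis}} q^{|I(B)|}\, t^{|E(B)|}.
$$
\end{theorem}

Call an element \emph{passive} for $B$ if it is the larger member of
some exchange for $B$. The formulas for $C(B,e)$ and $D(B,i)$ show that
\begin{equation}\label{eq:active}
\begin{array}{rcl}
I(B) &=& \{i \in B \mid i \mbox{ is not passive}\}, \\[2pt]
E(B) &=& \{e \in S - B \mid e \mbox{ is not passive and } B \cup e
\mbox{ is central}\}.
\end{array}
\end{equation}

\section{Greedy bases.}\label{sec:greedy}

Given $X \subseteq S$, list the elements of $X$ in decreasing order,
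and then those of $S-X$ in increasing order. Write $a \prec b$ if $a$
comes before $b$ in this list, and let
$B_{\prec s} = \{b \in B \mid b \prec s\}$. An element of $X$ comes
before all smaller elements of $S$, and an element of $S-X$ comes after
them. In other words,
\begin{equation}\label{eq:order}
\mbox{for } a < b, \qquad b \prec a \iff b \in X.
\end{equation}

Now scan the list, keeping an element whenever it forms an independent
set together with those already kept. Let $gX$ be the set of kept
elements. By Lemma \ref{l:basic}(i), a rejected element cannot be added
at any later stage. Thus $gX$ is a maximal independent subset of $S$
and, since $X$ is listed first, $gX \cap X$ is a maximal independent
subset of $X$. By Lemma \ref{l:basic}(iii),
\begin{equation}\label{eq:rank}
gX \mbox{ is a basis, and } r(X) = |gX \cap X|.
\end{equation}

\noindent \emph{Example.} Number the lines $x=0$, $y=0$, $x=y$ and
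$x=1$ of $\RR^2$ as $1,2,3,4$. A set of lines is central if its
intersection is non-empty, and its rank is the codimension of that
intersection. For $X = \{4\}$ the list is $4,1,2,3$. We keep $4$,
reject the parallel line $1$, keep $2$ and reject $3$, so
$gX = \{2,4\}$. Table \ref{table:greedy} sorts all the central sets in
this way, and gives $T_{\C}(q,t) = q^2+2q+t+1$.

\begin{table}[h]
\centering \setlength{\extrarowheight}{2pt}
\begin{tabular}{|c|c|c|c|l|}
\hline
$B$ & passive & $I(B)$ & $E(B)$ & central $X$ with $gX = B$ \\
\hline
$12$ & $34$ & $12$ & $\emptyset$ & $\emptyset, 1, 2, 12$ \\
\hline
$13$ & $234$ & $1$ & $\emptyset$ & $3, 13$ \\
\hline
$23$ & $234$ & $\emptyset$ & $1$ & $23, 123$ \\
\hline
$24$ & $34$ & $2$ & $\emptyset$ & $4, 24$ \\
\hline
$34$ & $34$ & $\emptyset$ & $\emptyset$ & $34$ \\
\hline
\end{tabular}
\caption{Greedy bases for four lines in the plane.}
\label{table:greedy}
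\end{table}

\begin{lemma}\label{l:key}
For a basis $B$ and a set $X \subseteq S$, the following are
equivalent.
\begin{enumerate}
\item[(a)] $gX = B$.
\item[(b)] There is no $e \in S-B$ such that $B_{\prec e} \cup e$ is
independent.
\item[(c)] Every exchange $(i,e)$ for $B$ satisfies $i \prec e$.
\item[(d)] No element of $B \sd X$ is passive for $B$.
\end{enumerate}
\end{lemma}

\noindent \emph{Proof.} If the scan has kept exactly $B_{\prec s}$ when
it reaches $s$, then it keeps $s$ if and only if $B_{\prec s} \cup s$
is independent. This always holds for $s \in B$, so (a) is equivalent
to (b).

Lemma \ref{l:exchange}, with $A = B_{\prec e}$, shows that (b) is
equivalent to (c).

Finally, let $(i,e)$ be an exchange. By (\ref{eq:order}), the relation
$i \prec e$ means $i \in X$ when $i > e$, and it means $e \notin X$
when $e > i$. In both cases it means that the larger member is not in
$B \sd X$. So (c) is equivalent to (d). $\Box$

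\begin{proposition}\label{pr:intervals}
For every basis $B$,
$$
\{X \in \C \mid gX = B\} =
\{X \mid B - I(B) \subseteq X \subseteq B \cup E(B)\}.
$$
Consequently these intervals partition $\C$.
\end{proposition}

\noindent \emph{Proof.} Let $X$ lie in the interval. By
(\ref{eq:active}) it satisfies (d), so $gX = B$. For each $e \in E(B)$
the central set $B \cup e$ has more than $r_{\C}$ elements, so it is
dependent. By Lemma \ref{l:basic}(ii), $B \cup E(B)$ is central, and
hence so is $X$.

Conversely, let $X$ be central with $gX = B$. In view of (d) and
(\ref{eq:active}), we only need $B \cup e$ to be central for each
$e \in X - B$. Since $X$ is listed first, $B_{\prec e} \cup e$ is
contained in $X$. It is therefore central, and dependent by (b). Lemma
\ref{l:basic}(ii), with $A = B_{\prec e}$ and $Y = B$, shows that
$B \cup e$ is central. $\Box$

\medskip

\noindent \emph{Proof of Theorem \ref{th:main}.} By Proposition
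\ref{pr:intervals}, the central sets with $gX = B$ are the sets
$X = (B - I) \cup E$ with $I \subseteq I(B)$ and $E \subseteq E(B)$.
For such a set, (\ref{eq:rank}) gives $r(X) = |B - I|$, so
$r_{\C} - r(X) = |I|$ and $|X| - r(X) = |E|$. Hence
$$
T_{\C}(q,t) = \sum_{B} \, \sum_{I \subseteq I(B)} \,
\sum_{E \subseteq E(B)} (q-1)^{|I|}(t-1)^{|E|}
= \sum_{B} q^{|I(B)|}\, t^{|E(B)|}. \quad \Box
$$

\medskip

We close by comparing this argument with the earlier ones. Ardila
\cite{Ar07} first proves that $r$ extends to the rank function of a
matroid (Proposition 3.1). He then expresses the activities as rank
conditions (Lemmas 9.6 and 9.7), shows that two maps between central
sets and triples $(B,I,E)$ are well defined (Lemmas 9.9 and 9.10), and
proves that they are inverses by a rank computation and two
lexicographic comparisons (Lemmas 9.12--9.14). Here the matroid is not
needed, and Lemma \ref{l:key} and Proposition \ref{pr:intervals} take
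the place of those seven lemmas. Covering and disjointness need no
separate proofs, because the intervals are found as the fibers of a
map. The rank formula (\ref{eq:rank}) is read off from the scan. Fu's
multivariate expansion \cite{Fu25} takes Ardila's decomposition and
rank formula as its input, so it also follows from this section.

The other routes begin by turning the semimatroid into a quotient map
of matroids, as in \cite[Sections 3 and 4]{Ar07}. One may then use Las
Vergnas's induction by deletion and contraction \cite{La99}.
Alternatively, one may use Dawson's partition \cite{Da81}, which
assigns to $X$ the member $B$ of a family that minimizes $B \sd X$
colexicographically. Its intervals must still be matched with the
activities and the ranks. Las Vergnas \cite{La13} does this by circuit
elimination and orthogonality, with a further step supplied by Gioan
\cite{Gi22}. The present proof needs no auxiliary matroids, minors,
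duality or circuit elimination. When every set is central, it is a
proof of Crapo's theorem for matroids.

\end{document}
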